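\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\SPRS}{\texttt{SPRS}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ex}{\operatorname{ex}}

\title{Near-Optimal Shortest-Path Routing with Short Addresses\\ in Planar Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A routing scheme should use shortest paths, keep small tables at the nodes, and attach only a short address to each message. For unweighted planar graphs and polylogarithmic addresses, tables of $O(n)$ bits have been known to suffice since 1999, while the best lower bound is $\widetilde\Omega(\sqrt n)$. We close this gap for triangulations and, more generally, for plane graphs with faces of bounded length. We design a scheme with addresses of $O(\log^2 n)$ bits and tables of $\tO(\sqrt n)$ bits per port, and we prove a matching lower bound. For maximum degree $\Delta$, the optimal table size is thus $\widetilde\Theta(\min\{\Delta\sqrt n,n\})$. On any planar graph of diameter $D$, the same scheme uses $\tO(D)$ bits per port. We also show that classical interval routing cannot reach the $\sqrt n$ bound, since bounded-degree triangulations may need $\Omega(n^{2/3})$ intervals on an edge.
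\end{abstract}

\section{Introduction}
To forward a message along a shortest path, a node has to know which of its links leads closer to the destination. It can store one entry per destination, but then its memory grows linearly with the network. Compact routing saves memory by choosing addresses that say something about the position of the nodes. An address travels with every message, so it has to be very short.

More precisely, let $G$ be a connected, undirected and unweighted graph with $n$ vertices. A \emph{shortest-path routing scheme} (\SPRS) gives each vertex two binary strings, an \emph{address} and a \emph{table}. The edges at a vertex $u$ are identified by \emph{ports} $1,\dots,\deg(u)$. A decoder, which does not depend on $G$, reads the table of $u$ and the address of $v\neq u$, and returns the port of the first edge of a shortest path from $u$ to $v$. As is customary, addresses must have polylogarithmic length.

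The table size needed on planar graphs is a long-standing question of the area. To our knowledge, no bound $O(n^{1-\delta})$ with $\delta>0$ was known even for triangulations of bounded degree. Here we determine the answer for triangulations, up to polylogarithmic factors, as a function of $n$ and of the maximum degree.

\subsection{Related work}
Gavoille and Hanusse \cite{GH99} gave an \SPRS{} for planar graphs with tables of $8n+o(n)$ bits, and Lu \cite{Lu10} reduced this to $7.181n+o(n)$. Gavoille and Sommer \cite{GS11} proved that, on planar graphs, polylogarithmic addresses and tables of $\mu$ bits force an additive stretch of $\widetilde\Omega(\sqrt n/\mu)$. An \SPRS{} therefore needs tables of $\widetilde\Omega(\sqrt n)$ bits.\footnote{The symbols $\tO$, $\widetilde\Omega$ and $\widetilde\Theta$ hide factors polylogarithmic in $n$.}

The problem changes if addresses may be as long as tables. A recent preprint \cite{Lab26} obtains $\tO(n^{1/3})$ bits for both, matching a lower bound of \cite{AGM05}. Each message then carries an address of polynomial length, and by \cite{GS11} no polylogarithmic address is compatible with tables of that size.

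The most studied schemes with short addresses are \emph{interval routing} schemes. There the vertices are placed in one cyclic order, and each port stores its destinations as a union of intervals. Planar graphs may need $\Omega(\sqrt n)$ intervals on a port \cite{GP96}. Whether $O(\sqrt n)$ always suffice is a question raised in the survey \cite{Gav00}.

\subsection{Our results}
For a plane graph $G$ of diameter $D$, let $\Pi$ be the sum of the squared lengths of its faces, and put
\[
\Lambda=\min\{D,\sqrt{\Pi}\}.
\]
If all faces have length at most $f$, then $\Lambda=O(\sqrt{fn})$. Our main result (Theorem~\ref{th:upper}) is a polynomial-time construction of an \SPRS{} with addresses of $O(\log^2n)$ bits and tables of $O(\Lambda\log^5n)$ bits per port. In a triangulation the average table thus has $\tO(\sqrt n)$ bits, and so does every table if the degree is bounded. The theorem gives no improvement on graphs that have both a linear diameter and a face of linear length.

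We then prove that the bound is optimal on triangulations, including its dependence on the degree (Theorem~\ref{th:lower}). The lower bound also shows that $\tO(D)$ bits per port are optimal when $D\le\sqrt n$ and the degree is at most $D$.

Our scheme stores intervals, but each address is a list of $O(\log n)$ ranks in different orders. We show that one order is not enough: there are bounded-degree triangulations on which interval routing needs $\Omega(n^{2/3})$ intervals on a port (Theorem~\ref{th:interval}).

The main ingredient of the upper bound concerns \emph{bisectors}, the cuts that separate the vertices closer to one site from those closer to another. We prove that $m$ bisectors with outside sites split an isometric disc of perimeter $b$ into only $O(mb\log b)$ classes.

\subsection{Other related results}
\paragraph{Distance patterns.} Li and Parter \cite{LP19} showed that the vertices of a planar graph have $O(b^3)$ distinct distance vectors, up to shifts, to a face of length $b$. The tight bound is quadratic \cite{FMW26}. Storing one bit per vector gives nothing for $b=\sqrt n$. The work closest to our analysis is that of Mozes, Wallheimer and Weimann \cite{MWW22}. They show that the bisectors of two edges of the face cross $O(b)$ times, and they count the cells of the resulting arrangement. For $m$ bisectors this gives $O(m^2b)$ classes. We count cells in the same way, but we need a bound that is linear in $m$.

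\paragraph{Smaller tables.} Polylogarithmic tables suffice for trees \cite{TZ01}, and also for planar graphs if a stretch of $1+\varepsilon$ is allowed \cite{Tho04}. Outerplanar graphs need one interval per port \cite{FJ88}. Interval routing with several coordinates was introduced in \cite{FGNT98}.

\subsection{Paper organization}
Section~\ref{sec:notation} fixes the notation and reduces the problem to quadrangulations. Section~\ref{sec:separator} builds the separator on which the scheme rests, and Section~\ref{sec:scheme} presents the scheme. Section~\ref{sec:lower} contains the matching lower bound. Section~\ref{sec:interval} deals with interval routing, and Section~\ref{sec:conclusions} lists some open problems.

\section{Notation}\label{sec:notation}
Plane graphs are drawn on the sphere. The \emph{faces} of a subgraph $X$ are the components of the sphere minus $X$. They are open sets, so a vertex of $X$ lies in no face of $X$. An edge lies in a face if its interior does. The length of a face is the length of its boundary walk. If the edges are weighted, this is the weighted length, and $\Pi$ is defined accordingly. In a \emph{triangulation} (resp., \emph{quadrangulation}) the graph is simple and every face is bounded by a cycle with $3$ (resp., $4$) edges. Quadrangulations are bipartite.

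We write $d(u,v)$ for the distance, with a subscript when the graph is not clear. For a vertex set $A$, let $d(u,A)=\min_{v\in A}d(u,v)$. A set \emph{separates} two elements if it contains exactly one of them. A family of sets splits a ground set into \emph{classes}: two elements are in the same class if no set separates them.

We break ties among shortest paths by an infinitesimal lexicographic perturbation of the edge lengths, and call the resulting paths \emph{canonical}. Subpaths of canonical paths are canonical, and so are the single edges of a simple unweighted graph. Two canonical paths are disjoint or meet in a common subpath.

The following routine construction fills the faces without affecting shortest paths.

\begin{lemma}\label{lem:fill}
Let $G$ be a connected simple plane graph with at least one edge and with positive integer weights. Let $G'$ be obtained by replacing each edge of weight $w$ with a path of $2w$ unit edges, and let $D'$ be the diameter of $G'$. By adding vertices and edges inside its faces, $G'$ can be extended to
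(i) a quadrangulation, and to
(ii) a triangulation whose maximum degree is within a constant factor of that of $G$.
Each extension has $O(\Pi)$ vertices and diameter $O(D')$, and all its shortest paths between vertices of $G'$ lie in $G'$.
\end{lemma}
\begin{proof}
Take a face of $G'$ with boundary walk $(w_j)_{j\in\mathbb Z_\ell}$, where $\ell\ge4$ is even, and let $t=\min\{\ell,D'\}$. Put $(j,0)=w_j$ and add vertices $(j,h)$ for $1\le h\le t$. Join $(j,h)$ to $(j+1,h)$ and to $(j,h-1)$. For (i), join one more vertex to all $(j,t)$ with $j$ even. For (ii), add instead the edges from $(j,h)$ to $(j+1,h+1)$ for $0\le h<t$, and triangulate the innermost cycle by a zigzag. The bounds on size, degree and diameter follow.

Consider a path of new edges that has only its ends in $G'$. If it reaches layer $t$, it has at least $2t$ edges, which is more than the distance between its ends in $G'$. Otherwise it has an inward edge, which changes $j$ by $0$ or $1$, and an outward edge, which changes $j$ by $0$ or $-1$. The total change of $j$ is then smaller in absolute value than the length of the path, so the boundary walk gives a shorter route.
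\end{proof}

\section{A separator made of at most 11 shortest paths}\label{sec:separator}
Let $Q$ be a quadrangulation with $N$ vertices and diameter $D_Q$. A \emph{frame} is a connected subgraph of $Q$ that contains a cycle and is the union of at most $11$ canonical paths. We need a frame that is both balanced and short. We follow the argument of Lipton and Tarjan \cite{LT79}, but replace their two BFS levels by cycles made of shortest paths.

\begin{lemma}\label{lem:frame}
For every nonempty $U\subseteq V(Q)$, one can find in polynomial time a frame with $O(\min\{D_Q,\sqrt N\})$ edges, each of whose faces contains at most $|U|/2$ vertices of $U$.
\end{lemma}
\begin{proof}
Let $T$ be the tree of canonical paths from a vertex $s$, and call $d(s,v)$ the \emph{depth} of $v$. The duals of the edges outside $T$ form a spanning tree $T^*$ of the dual graph. Assign each vertex of $U$ to an incident face. Choose a face $\varphi$ such that each component of $T^*-\varphi$ receives at most $|U|/2$ vertices. Let $X_0$ consist of the boundary $\partial\varphi$ and the four \emph{root paths}, that is, the paths of $T$ from $s$ to the corners of $\varphi$.

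Each component of $T^*-\varphi$ is cut off from the other faces by the fundamental cycle of an edge of $\varphi$, and this cycle lies in $X_0$. Hence each face of $X_0$ contains at most $|U|/2$ vertices of $U$. This proves the bound $O(D_Q)$.

For the other bound, let $\lambda=\lceil\sqrt N\rceil$ and let $h_\varphi$ be the least depth of a corner of $\varphi$.

\smallskip\noindent\emph{Claim.} If $a\ge1$ and $a+3\lambda<h_\varphi$, then $s$ is separated from $\varphi$ by a cycle that has at most $2\lambda+1$ edges, is the union of three canonical paths, and has all its depths in $[a,a+3\lambda]$.

\smallskip
Since $Q$ has fewer than $2N$ edges, for some $\ell\in[a+\lambda,a+2\lambda-1]$ at most $2\lambda$ edges join depth $\ell$ to depth $\ell+1$. Call a face \emph{deep} if all its corners have depth at least $\ell$. An edge between a deep face and a non-deep one joins depths $\ell$ and $\ell+1$. These edges form a subgraph with even degrees, which is crossed an odd number of times by a generic curve $\gamma$ from $s$ to the inside of $\varphi$. So some cycle $C$ of this subgraph is crossed an odd number of times.

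Fix $r\in C$ and take the tree of canonical paths from $r$. Modulo $2$, the cycle $C$ is the sum of the fundamental cycles of its non-tree edges. Since $|C|\le2\lambda$, these cycles lie within distance $\lambda$ of $r$. They therefore have the required length and depths, and they avoid $s$ and $\partial\varphi$. One of them is crossed by $\gamma$ an odd number of times, which proves the claim.

For $\ell\le h_\varphi$, consider the subgraph induced by the vertices of depth at least $\ell$, and let $K_\ell$ be its component containing $\partial\varphi$. Let $h\le h_\varphi$ be the largest index with $|K_h\cap U|>|U|/2$. Let $\Gamma_1$ and $\Gamma_2$ be the cycles given by the claim for $a=h-3\lambda-1$ and for $a=h+1$, respectively, whenever the claim applies. The graph $X$ is the union of
\begin{itemize}
\item $\Gamma_1$, if it is defined;
\item $\Gamma_2$ if it is defined, and $\partial\varphi$ otherwise;
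\item the portions of the four root paths with depths in $[h-3\lambda-1,\,h+3\lambda+3]$.
\end{itemize}
Each portion meets each cycle in this list. Thus $X$ is a frame with $O(\lambda)$ edges.

Let $\Phi$ be a face of $X$. If $\Phi$ is on the side of $\Gamma_1$ that contains $s$, then it misses $K_h$, because $K_h$ is connected, avoids $\Gamma_1$ and contains $\partial\varphi$. Suppose next that $\Phi$ is on the side of $\Gamma_2$ that contains $\varphi$. Every vertex on this side, including the corners of $\varphi$, has an ancestor in $T$ that lies on $\Gamma_2$. All these vertices therefore belong to $K_{h+1}$.

Finally, the omitted parts of $X_0$ lie on the two sides just considered. In the remaining case $\Phi$ is thus disjoint from $X_0$, and so it lies in a face of $X_0$. In all three cases $|\Phi\cap U|\le|U|/2$.
\end{proof}

\section{An \SPRS{} with $\tO(\Lambda)$ bits per port}\label{sec:scheme}
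We begin with an overview. Let $Q$ be the quadrangulation that Lemma~\ref{lem:fill} builds from $G$. It has $N=O(\Pi)=O(n^2)$ vertices, and the frames of Lemma~\ref{lem:frame} have $O(\Lambda)$ edges. Orient each edge $e=xy$ of $Q$ arbitrarily, and let
\[
S_e=\{v: d_Q(x,v)<d_Q(y,v)\}.
\]
Since $Q$ is bipartite, all other vertices are strictly closer to $y$. We give each edge a \emph{record} which, together with the address of $v$, tells whether $v\in S_e$.

Algorithm~\ref{alg:build} splits the destinations recursively by frames. It orders the destinations in each face so that, for every edge $e$ outside that face, the set $S_e$ forms few intervals. The address of a vertex lists its ranks in these orders, and the record of an edge lists its intervals. The first call is \textsc{Build}$(V(Q),E(Q))$. The table of $u\in V(G)$ holds, for each port, the record and the orientation of the half-edge from $u$ to the midpoint of the corresponding edge of $G$.

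\begin{algorithm}[t]
\DontPrintSemicolon
\SetKwInOut{Input}{Input}
\Input{A nonempty set $U\subseteq V(Q)$ and a set $A\subseteq E(Q)$}
$X\gets$ the frame of Lemma~\ref{lem:frame} for $U$; call $X$ and its faces the \emph{parts}\;
Order $U\cap X$ arbitrarily\;
\lForEach{face $\Phi$ of $X$}{order $U\cap\Phi$ as in Lemma~\ref{lem:order}}
\lForEach{$v\in U$}{append to the address of $v$ its part and its rank in that part}
\ForEach{$e\in A$}{
Append to the record of $e$ the part that contains $e$\;
\ForEach{part $P$ that is not a face containing $e$}{
Append the maximal intervals of ranks that $S_e$ occupies in $U\cap P$\;}}
\ForEach{face $\Phi$ of $X$ with $U\cap\Phi\ne\emptyset$}{\textsc{Build}$(U\cap\Phi,\{e\in A: e\text{ lies in }\Phi\})$\;}
\caption{\textsc{Build}$(U,A)$}\label{alg:build}
\end{algorithm}

\begin{theorem}\label{th:upper}
For every connected unweighted plane graph with $n$ vertices, and for every port numbering, one can build in deterministic polynomial time an \SPRS{} with addresses of $O(\log^2n)$ bits in which each vertex $u$ has a table of $O(\deg(u)\,\Lambda\log^5n)$ bits.
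\end{theorem}

The two subsections below establish the correctness (Lemma~\ref{lem:correct}) and the size (Lemma~\ref{lem:size}).

\subsection{Correctness of the scheme}
Correctness does not depend on the orders that are chosen.

\begin{lemma}\label{lem:correct}
The table of $u$ and the address of $v$ determine all the ports of $u$ that start a shortest path to $v$.
\end{lemma}
\begin{proof}
Let $e$ be an edge of $Q$. Read its record and the address of $v$ in parallel. As long as $e$ and $v$ lie in the same face of the current frame, they are passed to the same recursive call. Since $|U|$ halves at each call, at some point $v$ lies on the frame or in a face that does not contain $e$. The intervals stored for that part tell whether $v\in S_e$.

Now let $ux$ be an edge of $G$ with midpoint $x'$. By Lemma~\ref{lem:fill} we have $d_Q(u,v)=2d_G(u,v)$ and $d_Q(x',v)=1+2\min\{d_G(u,v),d_G(x,v)\}$. Hence $v$ is closer to $x'$ than to $u$ exactly when $d_G(x,v)<d_G(u,v)$.
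\end{proof}

\subsection{Size of the tables}
We first study bisectors in a setting with convenient distances. Let $H$ be a connected bipartite plane graph, possibly with parallel edges. Let $C$ be a cycle of length $b\ge4$ in $H$, and let $R$ consist of $C$ and everything on one side of it, called the inside. We assume that:
\begin{itemize}
\item every face inside $C$ is bounded by a $4$-cycle; we call these faces \emph{inner};
\item $R$ is \emph{isometric}, that is, $d_R(u,v)=d_H(u,v)$ for all $u,v\in V(R)$.
\end{itemize}
A \emph{site} is a vertex that is not strictly inside $C$. A \emph{half} is a set $S=\{v\in V(H): d(x,v)<d(y,v)\}$, where $x$ and $y$ are distinct sites. Our aim is to show that $m$ halves split $V(R)$ into $O(mb\log b)$ classes.

\paragraph{Events.}
Fix a half $S$. Put $F=d(x,\cdot)+c$ and $F'=d(y,\cdot)$, where $c\in\{0,1\}$ is chosen so that $F-F'$ is odd everywhere. Then $S=\{F<F'\}$. Let $M=\min\{F,F'\}$. For any function $g$ on the vertices and any edge $e$, let $g(e)$ be the smaller value of $g$ at the ends of $e$.

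A \emph{cut edge} is an edge $e=aa'$ with $a\in S$ and $a'\notin S$. Both $F$ and $F'$ change by $\pm1$ along every edge, so $F-F'$ equals $-1$ at $a$ and $1$ at $a'$. It follows that
\begin{equation}\label{eq:cut}
M(a)=M(a')=M(e)=F(e)=F'(e).
\end{equation}
A shortest path from a vertex of $S$ to $x$ stays in $S$, and the same holds for the complement of $S$ and $y$. Both sides of the cut are thus connected, so the duals of the cut edges form a simple cycle. In particular, an inner face has either no cut edge or exactly two. In the latter case we say that $S$ \emph{crosses} it.

For $r\in V(C)$, define the \emph{excess} of a vertex $v$ as
\[
\ex_r(v)=M(r)+d(r,v)-M(v).
\]
This is a nonnegative integer. An inner face with cut edges $e,e'$ is an \emph{event} for $(S,r)$ if $\ex_r(e)\ne\ex_r(e')$, and the smaller of these two values is its \emph{level}. The next lemma is a form of the known fact that a planar Voronoi diagram with three sites has at most two vertices (see \cite{Cab19,GKMSW21}).

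\begin{lemma}\label{lem:events}
For each $S$, $r$ and $k$, at most two faces are events of level $k$ for $(S,r)$.
\end{lemma}
\begin{proof}
Let $Z=\{v:\ex_r(v)\le k\}$. The excess does not decrease along a shortest path that starts at $r$, so $Z$ is connected. Along a shortest path from a vertex of $S\setminus Z$ to $x$, the function $M$ drops by one at each step, so again the excess does not decrease. Hence $S\setminus Z$ is connected, and likewise so is $V(H)\setminus(S\cup Z)$.

In an event of level $k$, one cut edge has an end in $Z$, and the other has both ends outside $Z$. The face therefore touches all three sets. If there were three such faces, placing a new vertex in each would give a planar graph with a $K_{3,3}$ minor.
\end{proof}

\paragraph{Junctions.}
Let $\varphi=v_0v_1v_2v_3$ be an inner face, with indices modulo $4$. Let $g$ be a function that changes by $\pm1$ along every edge. We say that $g$ has \emph{type $t$} if $g(v_t)<g(v_{t+2})$. Its values from $v_t$ onwards are then $0,1,2,1$, up to a constant. If there is no such $t$, the values alternate, and the type of $g$ is \emph{saddle}. For type $t$, the value $g(e)$ is smaller by one on the two edges at $v_t$ than on the other two edges. For a saddle, it is the same on all four edges. The type of a vertex $r\in V(C)$ is that of $d(r,\cdot)$.

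Suppose that $S$ crosses $\varphi$ with cut edges $e,e'$. Then $F$ and $F'$ have different types. Indeed, a common type $t$ would make $F-F'$ constant on $\varphi$, and two saddles would make all four edges cut edges. Call a type \emph{quiet} for $S$ if functions $g$ of this type satisfy $g(e)-g(e')=M(e)-M(e')$. By \eqref{eq:cut}, the types of $F$ and $F'$ are quiet, and $\varphi$ is an event for $(S,r)$ exactly when the type of $r$ is not quiet. There are two cases.
\begin{itemize}
\item The edges $e,e'$ share a corner $v_t$. We say that $S$ \emph{turns} at $v_t$. Here $M(e)=M(e')$, so the set of quiet types is $\{t,t+2,\text{saddle}\}$. At least one of $F,F'$ has type $t$ or $t+2$.
\item The edges $e,e'$ are opposite. Here $M(e)\ne M(e')$, since otherwise $F$ and $F'$ would both be saddles. The set of quiet types is $\{t,t+1\}$, where $v_tv_{t+1}$ is the cut edge with the smaller value of $M$.
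\end{itemize}
Given a family of $m$ halves, an inner face is a \emph{junction} if two of the halves cross it with different sets of quiet types.

Summing Lemma~\ref{lem:events} over all $r$ and all relevant levels would allow $\Theta(b^2)$ junctions for each half. The point of the next lemma is that most vertices $r$ have to pay only for events of very low level.

\begin{lemma}\label{lem:junctions}
A family of $m$ halves has $O(mb\log b)$ junctions.
\end{lemma}
\begin{proof}
We start with an observation. If $A$ and $B$ are disjoint connected vertex sets of $R$, then $\{z\in V(C): d(z,A)<d(z,B)\}$ is an arc of $C$, possibly empty or all of $C$. Indeed, as $R$ is isometric, the set $\{v\in V(R):d(v,A)<d(v,B)\}$ and its complement are both connected in $R$. Two disjoint connected subgraphs of a disc cannot alternate on its boundary.

Next, let $S$ cross $\varphi$, let $g\in\{F,F'\}$, and let $v$ be a corner of $\varphi$. A shortest path from the site of $g$ to $v$ meets $C$ in some vertex $p$. We call every such $p$ an \emph{entry} of $S$ for $\varphi$. We have $g\le g(p)+d(p,\cdot)$ everywhere, with equality at $v$. This has three consequences.
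\begin{enumerate}
\item[(a)] If $g$ has type $t$, then so does an entry. Take $v=v_t$.
\item[(b)] For every $t$, some entry does not have type $t$. Take $g$ not of type $t$, and $v=v_{t+2}$.
\item[(c)] If $r\in V(C)$ is within distance $\ell$ of an entry $p$, then $\ex_r(e)\le2\ell+3$ for each cut edge $e$ of $\varphi$. Indeed, $M(r)\le g(p)+\ell$ and $d(r,e)\le\ell+d(p,v)+1$, while $M(e)=g(e)\ge g(v)-2$.
\end{enumerate}

Let $\varphi$ be a junction of $S_1$ and $S_2$. We claim that some arc $J$ of $C$ contains an entry of $S_1$ and an entry of $S_2$, but no vertex whose type is quiet for both. By the list of quiet sets, at most one type is quiet for both halves.

If the saddle is not quiet for both, choose $t$ such that no type other than $t$ is quiet for both. Let $J$ consist of the vertices of $C$ that do not have type $t$. This is an arc by the observation, applied to $\{v_t\}$ and $\{v_{t+2}\}$. It contains the required entries by (b).

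If the saddle is quiet for both, then one half turns at an even corner and the other at an odd corner. By (a), the two halves have entries of types $t$ and $t'$, where $v_t$ and $v_{t'}$ are adjacent. Let $J$ consist of the vertices of $C$ of type $t$ or $t'$. These are exactly the vertices strictly closer to $\{v_t,v_{t'}\}$ than to the other two corners, so $J$ is an arc. The claim follows.

Number the vertices of $C$ in order by $0,\dots,b-1$. The \emph{scale} $\rho(r)$ of $r\neq 0$ is the largest power of two that divides $r$, and $\rho(0)=b$. Then $\sum_r\rho(r)=O(b\log b)$. Let $r$ be a vertex of largest scale in $J$. Either $r=0$, or $J$ is an integer interval without multiples of $2\rho(r)$. In both cases $|J|\le2\rho(r)$.

The type of $r$ is not quiet for one of the two halves, say $S_1$. So $\varphi$ is an event for $(S_1,r)$. Since $J$ contains an entry of $S_1$, its level is at most $4\rho(r)+3$ by (c). Lemma~\ref{lem:events} now bounds the number of junctions by
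\[
m\sum_{r\in V(C)}2\bigl(4\rho(r)+4\bigr)=O(mb\log b).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:classes}
Any $m\ge1$ halves split $V(R)$ into $O(mb\log b)$ classes.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the subgraph of the dual of $R$ formed by the duals of all cut edges in $R$. Vertices of $R$ in the same face of $\Gamma$ are joined by a path without cut edges, so they are in the same class. Each half contributes a connected subgraph to $\Gamma$, if anything: a cycle, or several cycles through the vertex that represents the outside of $C$.

Consider a vertex of $\Gamma$ that is an inner face but not a junction. Either it has degree $2$, or every half that crosses it turns at one of two opposite corners $v_t,v_{t+2}$. In the latter case, if both turns occur, split it into two vertices of degree $2$, one for each turn. This keeps the contribution of each half connected. It merges the faces of $\Gamma$ that contain $v_{t+1}$ and $v_{t+3}$, and no half separates these two corners.

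The resulting plane graph has at most $m$ components. All its vertices have degree $2$, except for the junctions, of degree at most $4$, and the outside vertex, of degree at most $b$. If there are $j$ junctions, Euler's formula gives at most $j+b/2+m+1$ faces. Lemma~\ref{lem:junctions} completes the proof.
\end{proof}

We now return to $Q$. A face of a frame need not be isometric, since shortest paths may leave it and come back. Because the frame consists of few shortest paths, we can remove this difficulty by unfolding the graph.

\begin{lemma}\label{lem:unfold}
Let $\Phi$ be a face of length $b$ of a frame $X$. For any $m\ge1$ edges $e$ of $Q$ that do not lie in $\Phi$, the sets $S_e$ split the vertices in $\Phi$ into $O(mb\log b)$ classes.
\end{lemma}
\begin{proof}
Cut $\Phi$ out of the sphere. We obtain a disc $R$ whose boundary cycle $C$ is a copy of the boundary walk of $\Phi$, with repeated vertices and edges kept distinct.

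A vertex of degree at least $3$ in $X$ is an end of the intersection of two of the paths that define $X$. Cutting $X$ at these vertices, and at the ends of the defining paths, leaves $O(1)$ canonical paths. Hence $C$ is a concatenation of $O(1)$ \emph{sides}, each a copy of a canonical path.

For each side $P$, take a new copy of $Q$ and slit it along $P$, duplicating the edges and the internal vertices of $P$. Call the result $Q_P$. The slit is a face bounded by two banks. One bank keeps the edges that leave $P$ on the side where $R$ is attached, and the other keeps the edges on the opposite side. Draw $Q_P$ outside $R$, and identify this other bank with the side $P$ of $C$. Doing so for all sides gives a plane graph $H$.

The natural map $H\to Q$ sends edges to edges. Thus $H$ is bipartite, and distances in $H$ are at least the distances between the images in $Q$. A path that leaves $R$ into $Q_P$ must return to $P$, which is a copy of a shortest path of $Q$. So $R$ is isometric in $H$, and Lemma~\ref{lem:classes} applies.

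For a vertex $w\notin\Phi$ of $Q$, let $W$ be the set of its copies in the graphs $Q_P$. It consists of $O(1)$ sites. We claim that
\begin{equation}\label{eq:lift}
d_Q(w,v)=d_H(v,W)\qquad\text{for every vertex }v\in\Phi .
\end{equation}
It suffices to lift the canonical path $\pi$ from $w$ to $v$ to a path of $H$ from $W$ to $v$. Lift $\pi$ backwards from $v$ inside $R$ for as long as possible. We stop at a vertex $z$ of $C$, say on the side $P$. If all of $\pi$ has been lifted, then $z\in W$.

Otherwise, the preceding edge $e$ of $\pi$ has no copy at $z$ in $R$. In particular, $e$ is not an edge of $P$. Since $\pi$ and $P$ meet in a common subpath, the remaining prefix of $\pi$ meets $P$ only in $z$. If $z$ is an end of $P$, it is not duplicated in $Q_P$. If $z$ is internal to $P$, then $e$ arrives from the side opposite to $R$, and so it is attached to the bank glued to $R$. In both cases the prefix lifts to a path of $Q_P$ that ends at $z$. This proves \eqref{eq:lift}.

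If an edge $e=xy$ does not lie in $\Phi$, then neither do its ends. By \eqref{eq:lift}, whether $v\in S_e$ is determined by the $O(1)$ halves defined by a copy of $x$ and a copy of $y$. We conclude by applying Lemma~\ref{lem:classes} to these $O(m)$ halves.
\end{proof}

A bound on the number of classes yields a good order by the reweighting method of Chazelle and Welzl \cite{CW89}. We include the argument for our parameters.

\begin{lemma}\label{lem:order}
Let $\Phi$ be a face of length $b$ of a frame, and let $Y$ be a set of vertices in $\Phi$. In polynomial time one can order $Y$ so that, for every edge $e$ not in $\Phi$, the set $S_e\cap Y$ forms $O(b\log^3N)$ intervals.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:unfold}, any $m\ge 1$ of the sets split $Y$ into at most $\alpha m$ classes, where $\alpha=O(b\log N)$. Give each set weight $1$. While $k\ge2$ vertices of $Y$ remain, choose a pair of them that minimizes the fraction $\delta_k$ of the total weight carried by the sets separating it. Join the pair by a link, double the weights of these sets, and discard one vertex of the pair. The links form a tree on $Y$.

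Suppose that $\delta_k>0$, and draw $m=\lceil2\ln N/\delta_k\rceil$ sets independently, with probabilities proportional to their weights. A given remaining pair is separated by none of them with probability at most $N^{-2}$. Some outcome thus separates all pairs, and so $k\le\alpha m$. Therefore $\delta_k\le3\alpha\ln N/k$.

The final total weight is at most $2N\exp(\sum_k\delta_k)$, and the harmonic sum gives $\sum_k\delta_k=O(\alpha\log^2N)$. A set that separates $j$ links has final weight $2^j$, so $j=O(\alpha\log^2N)$. List $Y$ in a preorder of the tree. A tour of the tree uses each link twice, so the set separates at most $2j$ consecutive pairs.
\end{proof}

\begin{lemma}\label{lem:size}
Algorithm~\ref{alg:build} runs in polynomial time. It produces addresses of $O(\log^2n)$ bits and records of $O(\Lambda\log^5n)$ bits.
\end{lemma}
\begin{proof}
Every vertex and every edge takes part in $O(\log N)=O(\log n)$ calls, and each call takes polynomial time. A call adds $O(\log n)$ bits to an address. Its frame has $O(\Lambda)$ vertices, and the faces of the frame have total length $O(\Lambda)$. By Lemma~\ref{lem:order}, the call adds $O(\Lambda\log^3n)$ intervals to a record, each described by $O(\log n)$ bits.
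\end{proof}

\section{A matching lower bound}\label{sec:lower}
As in \cite{GPPR04,GS11}, we hide independent bits in the edge lengths, and we recover them from the routing information. Each destination receives more bits than its address can hold. The difficulty is to do this with short faces and for every value of the degree.

\begin{theorem}\label{th:lower}
There is a constant $c$ such that the following holds for all integers $L\ge1$, $k\ge cL$ and $1\le\Delta\le k$. There is a family of triangulations with at most $k^2(2L)^{c}$ vertices, diameter at most $k(2L)^c$ and maximum degree at most $c\Delta$, on which every \SPRS{} with addresses of at most $L$ bits has a table of $\Omega(\Delta k/L)$ bits. This holds even if the scheme chooses the port numbering.
\end{theorem}
\begin{proof}
Let $m=2L+2$ and $B=1000m^3k$. For each \emph{direction} $i\in\{1,\dots,m\}$, define on the Euclidean plane
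\[
\psi_i(x,y)=(2m^2-i^2)x+2iy .
\]
Along a segment of slope $s$, the function $\psi_i$ grows at the rate $2m^2+s^2-(s-i)^2$ per unit of $x$. Thus, if $|s-i|\le1/4$, then
\begin{equation}\label{eq:rates}
\text{all rates are at least $1$, and that of $\psi_i$ exceeds every other one by at least $1/2$.}
\end{equation}

\emph{The drawing.} The \emph{targets} are the $k^2$ points of $\{5,10,\dots,5k\}^2$. For each direction $i$ we draw the following objects.
\begin{itemize}
\item For each integer $j\in[-mk,k]$, a pair of \emph{rails} $y=ix+5j\pm1$, called upper and lower. Each rail starts where $\psi_i=-B$ and ends at $x=5k+1$.
\item For each target $a$, two \emph{spokes}, joining the points $a+(-4,-4i\pm1)$ to $a$. They start on the two rails that surround $a$, and they have slopes $i\mp1/4$.
\item Vertical \emph{ties} between consecutive rails of direction $i$, at every $x\in5\mathbb Z+1/2$ where both rails exist.
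\item A \emph{source} for each group of $\Delta$ consecutive pairs of rails; the last group may be smaller. It is placed just behind the starts of these rails, and is joined to each start by an edge.
\end{itemize}
Rails and spokes of one direction meet only at the ends of spokes, and no rail passes through a target. The objects of direction $i$ lie in the strip $|y-ix|\le5mk+1$. Different strips meet only in the \emph{core} $|x|\le13mk$. In the core, $|\psi_i|\le B/10$ on strip $i$, so the sources are outside the core. We turn all ends and intersections of segments into vertices, and obtain a connected plane graph.

\emph{The weights.} Apart from the sources, all vertices have rational abscissas with denominators $m^{O(1)}$. Hence each edge of a rail or spoke has horizontal extent between $m^{-O(1)}$ and $O(1)$. Let $\tau=\lceil\log_2(3m)\rceil$. Choose an integer $K=m^{O(1)}$ such that $K$ times each such extent is at least $8\tau+8$. Put $\Psi_i=\lfloor K\psi_i\rfloor$ on the vertices other than the sources, and $\Psi_i=-KB-1$ on the sources of direction $i$.

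An edge of a rail or spoke of direction $i$ has as its weight the increase of $\Psi_i$ from its left end to its right end. An edge $uv$ of a tie has weight $1+\max_i|\Psi_i(u)-\Psi_i(v)|$, and an edge at a source has weight $1$. Finally, for each target $a$ and each direction $i$, we freely \emph{select} one of the two spokes, and add $1$ to the weight of the last edge of the other. There are $2^{mk^2}$ selections.

To bound the degrees, consider a vertex $v$ that is not a source. At most $3m$ edges of rails and spokes reach it from the left. Attach them instead, in order, to the leaves of a binary tree rooted at $v$, with unit weights and all leaves at depth $\tau$. Do the same on the right. Then subtract $2\tau$ from the weight of every edge of a rail or spoke; the weights remain positive. A tree vertex at depth $h$ gets the value $\Psi_i(v)-h$ on the left and $\Psi_i(v)+h$ on the right.

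\emph{The shortest paths.} Fix a target $a$ and a direction $i$, and let $u$ be the source of the two rails of direction $i$ that surround $a$. For the moment, delete the sources of the other directions. The \emph{slack} of a step from $v$ to $v'$ is its weight minus $\Psi_i(v')-\Psi_i(v)$. By \eqref{eq:rates} and the choice of $K$, all slacks are nonnegative. A step can have slack zero only if it leaves a source, or moves to the right in a binary tree, or moves to the right along a rail or spoke of direction $i$. The last edge of an unselected spoke has positive slack. Hence exactly one path from $u$ to $a$ has slack zero. It follows the rail that carries the selected spoke, and then that spoke. Its length is at most $1.1KB+1$.

Restoring the other sources creates no shorter path. A path from $u$ to $a$ through one of them travels at least three times between a source and the core. Within strip $j$ and outside the core, each edge weighs at least the change of $\Psi_j$ along it. Each trip thus costs at least $0.8KB$. We conclude that the first edge of a shortest path from $u$ to $a$ tells whether the upper or the lower spoke was selected.

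\emph{The size.} All weights are $m^{O(1)}$. Call \emph{cell} a parallelogram bounded by two consecutive rails of one direction and two consecutive ties between them. There are $k^2m^{O(1)}$ cells, and each meets $m^{O(1)}$ segments. So the faces inside cells contribute $k^2m^{O(1)}$ to $\Pi$. Any other face is bounded by edges that come from the $2m$ outermost rails, from the sources, or from within distance $m^{O(1)}$ of an end of a rail. These edges have total weight $km^{O(1)}$, so the other faces also contribute $k^2m^{O(1)}$. Following rails and ties, we see that the diameter is $km^{O(1)}$. Lemma~\ref{lem:fill}(ii) now gives, for each selection, a triangulation with the stated parameters and the same shortest paths.

\emph{The count.} There are $\sigma\le m(m+3)k/\Delta$ sources. Suppose that all tables have at most $\mu$ bits. Record the addresses of the targets, the tables of the sources, and which ports of each source lead to upper rails. These data determine the selection. Therefore
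\[
mk^2\le(L+1)k^2+\sigma\bigl(\mu+O(\Delta)\bigr).
\]
Since $m=2(L+1)$, we get $\mu\ge\Delta k/(2m+6)-O(\Delta)$. This is $\Omega(\Delta k/L)$ if $c$ is large enough.
\end{proof}

For polylogarithmic $L$, we may take $k=\widetilde\Theta(\sqrt n)$ and use the degree parameter $\min\{\lfloor\Delta/c\rfloor,k\}$. In the other direction, we have Theorem~\ref{th:upper} and the trivial tables with one entry per destination. Together they give the following.

\begin{corollary}
Let $\Delta$ be at least a suitable constant, and let $f\ge3$ be fixed. Consider the plane graphs with at most $n$ vertices, faces of length at most $f$ and maximum degree at most $\Delta$. The optimal worst-case table size of an \SPRS{} with polylogarithmic addresses on these graphs is $\widetilde\Theta(\min\{\Delta\sqrt n,n\})$.
\end{corollary}

\section{Relation with interval routing}\label{sec:interval}
In shortest-path interval routing we fix one cyclic order of $V(G)$. Each vertex $u$ assigns every $v\ne u$ to an edge that starts a shortest path from $u$ to $v$. The \emph{compactness} of $G$ is the least $\kappa$ for which this can be done so that, at every vertex, the destinations of each edge form at most $\kappa$ cyclic intervals. Our scheme uses $\tO(\sqrt n)$ intervals per port on triangulations, but it uses several orders. A single order is polynomially worse.

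\begin{theorem}\label{th:interval}
There are arbitrarily large $n$-vertex triangulations of bounded degree whose compactness is $\Omega(n^{2/3})$.
\end{theorem}
\begin{proof}
We build a long strip in which first edges reveal three independent coordinates of a destination. Let $k\ge2$, $H=12k$ and $T=4k(k+7)$. Let $s(t)\in[0,2k]$ be the distance from $t$ to the nearest multiple of $4k$.

Take the grid with columns $t=0,\dots,T$ and rows $h=0,\dots,H$. Vertical edges have weight $1$. The edge between columns $t$ and $t+1$ has weight $2+s(t+1)-s(t)$ in row $0$, weight $2-s(t+1)+s(t)$ in row $H$, and weight $4$ in the other rows. In the outer face, place a second copy of the grid with all weights $5$, and join corresponding boundary vertices by unit edges. Projecting onto the first copy strictly shortens any path that uses a new edge, so we may ignore these edges below. All faces now have length $O(1)$, and $\Pi=O(k^3)$.

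Put $t_z=4k(z+3)$. For $(p,q,z)\in\{1,\dots,k\}^3$, the \emph{target} $(p,q,z)$ is the vertex $(t,h)$ with
\[
t=t_z+k+p-q,\qquad h=6k+p+q .
\]
Then $s(t)=k+p-q$, so that $h+s(t)=7k+2p$ and $h-s(t)=5k+2q$.

We use one estimate twice. A path that avoids row $H$ pays at least the weight of row $0$ for each horizontal edge, and symmetrically. Consider a path that switches $w$ times between rows $0$ and $H$, and whose ends are $\ell$ columns apart. It splits into $w+1$ pieces, each avoiding one of these two rows. Its horizontal edges therefore cost at least $2\ell-2k(w+1)$.

\emph{First coordinate.} Let $u=(0,g)$ with $|g-6k|\le3k$, and let $(t,h)$ be a target. Among the paths from $u$ to the target that touch row $0$ but not row $H$, the unique shortest one goes vertically to row $0$, follows it to column $t$, and then goes vertically to the target. The same holds with the two rows exchanged. These two paths have lengths
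\[
g+2t+s(t)+h\qquad\text{and}\qquad 2H-g-h+2t-s(t),
\]
whose average is $2t+H$. A path that touches neither row costs at least $4t>2t+H$. A path that switches $w\ge1$ times costs at least $wH+3k+4k+2t-2k(w+1)>2t+H$. So every shortest path is one of the two paths above. The first length minus the second is $2(g+h+s(t)-H)$. For $g=5k-2j-1$ with $1\le j<k$, this equals $2(2p-2j-1)$. The first edge is thus forced, and it tells whether $p\le j$.

\emph{Second coordinate.} For $u=(T,g)$, the same argument gives the difference $2(g+h-s(t)-H)$. With $g=7k-2j-1$ and $1\le j<k$, the first edge is forced and tells whether $q\le j$.

\emph{Third coordinate.} Let $u=(t_{j+1},0)$ with $1\le j<k$, and let $\ell=|t-t_{j+1}|>0$. Among the paths to the target that avoid row $H$, the unique shortest one follows row $0$ to column $t$ and then goes vertically. It costs at most $2\ell+10k$. Any path that touches row $H$ switches $w\ge1$ times, and costs at least $wH+4k+2\ell-2k(w+1)\ge2\ell+12k$. So the first edge is forced. It goes to the left if $z\le j$, and to the right otherwise.

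Lemma~\ref{lem:fill}(ii) gives a bounded-degree triangulation with $n=\Theta(k^3)$ vertices in which all these first edges are still forced. Each of the $3(k-1)$ chosen vertices divides the targets between two of its edges, and any two targets are divided by at least one chosen vertex. We finish with the usual counting argument for interval routing (see \cite{Gav00}). A cyclic order of the vertices induces a cyclic order of the targets, with $k^3$ consecutive pairs. Some chosen vertex divides at least $k^2/3$ of these pairs. One of its edges then needs at least $k^2/6=\Omega(n^{2/3})$ intervals.
\end{proof}

\section{Conclusions}\label{sec:conclusions}
We have determined, up to polylogarithmic factors, the memory needed for shortest-path routing with short addresses on plane graphs with faces of bounded length. It is $\sqrt n$ bits per port, until the trivial bound of $n$ bits per node is reached. We have also seen that a single order of the vertices cannot achieve this.

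We leave three questions open. (1) What is the worst-case compactness of triangulations? We prove no upper bound that matches Theorem~\ref{th:interval}. (2) Can the addresses be shortened to $O(\log n)$ bits while keeping $\tO(\sqrt n)$ bits per port? (3) Does Theorem~\ref{th:upper} extend to graphs of bounded genus?

\end{document}
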